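\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hh}{\mathcal{H}^{1}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Computable points in rectifiable continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonempty co-computably enumerable closed set in the plane need not contain a
computable point, although it does if it is, for instance, an arc. Kihara asked
whether local connectedness is enough. We show that it is not, even for continua
of finite length: for each $\varepsilon>0$ there is a counterexample which
projects onto $[0,1]$ and has length less than $1+\varepsilon$. We also determine
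which oracles are able to find a point. For locally connected plane continua, and
already for those of Hausdorff dimension one, they are exactly the oracles of PA
degree. For subcontinua of computable continua of finite length they are exactly
the oracles which compute a Martin-L\"of random number.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A point of $\R^{m}$ is computable if an algorithm approximates it by rational
points with any prescribed error. A closed set $S\subseteq\R^{m}$ is
co-computably enumerable (co-c.e., or $\Pi^{0}_{1}$) if an algorithm lists
rational open balls whose union is the complement of $S$. These are the solution
sets of the equations $f(z)=0$ with $f:\R^{m}\to\R$ computable \cite{We}. So the
implication
\begin{equation}\label{impl}
S\text{ nonempty and co-c.e.}\ \Rightarrow\ S\text{ contains a computable point}
\end{equation}
would say that a solvable computable equation has a computable solution. It fails
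already on the line \cite{Sp}, even for sets of positive measure \cite{KL}, and
one is led to ask which properties of the shape of $S$ restore it.

Several such properties are known. Miller \cite{Mi} proved (\ref{impl}) for
topological spheres and cells, in particular for arcs. Iljazovi\'c \cite{Il}
proved it for decomposable chainable continua, and Le Roux and Ziegler \cite{LZ}
for convex sets. By \cite{CCHI}, it is enough that some point of $S$ has a
neighborhood in $S$ homeomorphic to $\R$.

On the other hand, connectedness does not suffice. If $P\subseteq[0,1]$ is a
nonempty co-c.e.\ set without computable points, then so is the connected set
$(P\times[0,1])\cup([0,1]\times P)$; see \cite{LZ}. Answering a question from
\cite{LZ}, Kihara \cite{Ki} constructed a contractible co-c.e.\ dendroid in the
plane without computable points. Brattka, Le Roux, Miller and Pauly \cite{BLMP}
found a chainable plane continuum with the same property. None of these sets is
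locally connected, and Kihara \cite{Ki} asked the following.
\begin{quote}
\emph{Does every nonempty locally connected co-c.e.\ subset of the plane contain
a computable point?}
\end{quote}

In this paper we give a negative answer. In fact, (\ref{impl}) fails under a much
stronger assumption than local connectedness. Our main result (Theorem
\ref{main}) is that for each $\varepsilon>0$ there is a co-c.e.\ continuum
$S\subseteq[0,1]\times[0,\varepsilon]$ which projects onto $[0,1]$, has length
(one-dimensional Hausdorff measure) less than $1+\varepsilon$, and contains no
computable point. Such a set is the image of a rectifiable path, and every one of
its subcontinua is locally connected.

We will also measure how badly (\ref{impl}) fails, by describing the oracles which
compute a point. An oracle of PA degree computes a point in every nonempty
co-c.e.\ set. We show that local connectedness gives no improvement on this, even
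in Hausdorff dimension one: there is a locally connected co-c.e.\ plane continuum
of dimension one whose points are computed only by oracles of PA degree (Theorem
\ref{main-pa}). Finite length does give an improvement. Almost every oracle
computes a point in every co-c.e.\ continuum of finite length. If the continuum
lies in a computable continuum of finite length, then any Martin-L\"of random
number is enough (Theorem \ref{random-point}). Our example $S$ shows that this
cannot be improved, since an oracle computes a point of $S$ if and only if it
computes a Martin-L\"of random number.

The main step is one construction which produces both examples. Starting with a
segment, we repeatedly split everything that lies above a short interval into
parallel lanes, and we let the number of a lane record a guess about an
unsolvable problem. Lanes with wrong guesses are deleted. Chains of three graphs
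keep the resulting set locally connected. The difficulty is that lanes cross and
merge, so that a point does not determine its lane. We arrange that it always
determines its lane up to two possibilities.

Three of the ideas that we use are classical. Covering all computable numbers by
intervals of small total length goes back to Kreisel and Lacombe \cite{KL}; we use
the universal Martin-L\"of test in this role. The non-uniform case distinction in
Lemma \ref{two} is of the kind used by Jockusch \cite{Jo} for diagonally
noncomputable functions. The estimate in Proposition \ref{fibers} is the usual
proof of the weak type maximal inequality, read as a randomness test.

One question is left open. For a co-c.e.\ continuum of finite length which does not
lie in a computable one, we prove that 2-random numbers compute a point, but we do
not know whether all Martin-L\"of random numbers do.

Section \ref{sec-basic} collects definitions and standard facts. In Section
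\ref{sec-lanes} we construct the lanes. In Section \ref{sec-chains} we show that
they form locally connected continua, and in Section \ref{sec-reading} that a
point of such a continuum reveals the guesses. Section \ref{sec-random} contains
the positive result for continua of finite length. The main theorems are deduced
in Section \ref{sec-main}.

\section{Basic notions and techniques}\label{sec-basic}

We write $B(z,r)$ for the open Euclidean ball with center $z$ and radius $r$, and
$\lambda$ for Lebesgue measure on $\R$. A ball is \textbf{rational} if its radius
and the coordinates of its center are rational. An \textbf{oracle} is a subset of
$\N$, and $\emptyset'$ is the halting set.

\subsection{Computable points and sets}

An oracle $Z$ \textbf{computes} a point $z\in\R^{m}$ if it computes a sequence of
rational points $q_{i}$ with $|z-q_{i}|<2^{-i}$. The point is \textbf{computable}
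if the empty set computes it.

Let $S\subseteq\R^{m}$ be closed. We call $S$ \textbf{c.e.}\ if the rational open
balls which meet $S$ can be effectively listed, and \textbf{co-c.e.}\ if
$\R^{m}\setminus S$ is the union of an effective list of rational open balls. A set
with both properties is \textbf{computable}. For nonempty $S$ this is equivalent to
the computability of the function $z\mapsto d(z,S)$; see \cite{We}. All these
notions relativize to an oracle. The following two observations can be found in
\cite{LZ}.

\begin{prop}\label{basic}
Let $S\subseteq\R^{m}$ be closed.
\begin{enumerate}
\item If $S$ is co-c.e., then $S$ is c.e.\ relative to $\emptyset'$.
\item If $S$ is co-c.e.\ relative to $Z$, then $Z$ computes every isolated point
of $S$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By compactness, the closed rational balls which miss $S$ can be effectively
listed. So $\emptyset'$ decides which closed rational balls meet $S$. An open ball
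meets $S$ if and only if it contains such a closed ball.

(2) Let $D$ be a closed rational ball with $D\cap S=\{z\}$. Given $i$, search for a
rational point $q$ such that $D$ is covered by $B(q,2^{-i})$ together with finitely
many of the listed balls. The search succeeds, and $|z-q|<2^{-i}$.
\end{proof}

\subsection{PA degrees}

Let $(\varphi_{e})$ be a standard enumeration of the partial computable functions,
and put
\[
A_{0}=\{e\mid\varphi_{e}(e)=0\},\qquad A_{1}=\{e\mid\varphi_{e}(e)=1\}.
\]
An oracle has \textbf{PA degree} if it computes a set $C$ with $A_{1}\subseteq C$
and $C\cap A_{0}=\emptyset$. For the next fact see \cite{JS,DH}. Part (1) is the
usual statement about paths in computable trees, applied to a tree of nested dyadic
cubes.

\begin{fact}\label{fact-pa}\hfill
\begin{enumerate}
\item An oracle of PA degree computes a point of every nonempty co-c.e.\ subset of
$\R^{m}$.
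\item No computable oracle has PA degree, and the oracles of PA degree form a set
of measure zero in $\{0,1\}^{\N}$.
\end{enumerate}
\end{fact}

Let $k\geq1$. Write a number $j\in\{0,\dots,2^{k}-1\}$ as
$j=\sum_{e<k}j(e)2^{e}$ with digits $j(e)\in\{0,1\}$. Let $V_{k}$ be the set of all
such $j$ for which
\[
j(e)=i\quad\text{whenever }e<k,\ i\in\{0,1\}\text{ and }e\in A_{i}.
\]
Since $A_{0}\cap A_{1}=\emptyset$, the set $V_{k}$ is nonempty. Define $V_{k}^{n}$ in
the same way, using only those elements of $A_{0}$ and $A_{1}$ which are enumerated
in the first $n$ steps. The finite set $V_{k}^{n}$ can be computed from $k$ and
$n$, it contains $V_{k}$, and it equals $V_{k}$ for all sufficiently large $n$.

\begin{lem}\label{two}
Let $Z$ be an oracle which, given $k\geq1$, computes a list of the elements of a set
$L_{k}\subseteq\{0,\dots,2^{k}-1\}$. Suppose that each $L_{k}$ has at most two
elements and meets $V_{k}$. Then $Z$ has PA degree.
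\end{lem}

\begin{proof}
It is enough to show that, given $e$, the oracle can find some $k>e$ and some
$j\in V_{k}$. Indeed, we then put $e$ into $C$ if and only if $j(e)=1$.

If there is $k_{0}$ such that $L_{k}\subseteq V_{k}$ for all $k\geq k_{0}$, take any
$k>\max\{e,k_{0}\}$ and any $j\in L_{k}$. Otherwise $L_{k}\not\subseteq V_{k}$ for
infinitely many $k$. In this case search for $k>e$, $n\in\N$ and
$j'\in L_{k}\setminus V_{k}^{n}$. The search succeeds. Then $L_{k}$ has exactly one
element other than $j'$, and this element lies in $V_{k}$.
\end{proof}

\subsection{Random numbers}

Let $O$ be an oracle. A \textbf{test} relative to $O$ is a sequence $(U_{n})$ of open
subsets of $\R$ such that $\lambda(U_{n})\leq2^{-n}$ and such that $O$ can list,
uniformly in $n$, rational open intervals whose union is $U_{n}$. A number is
(Martin-L\"of) \textbf{random} relative to $O$ if it lies in $\bigcap_{n}U_{n}$ for
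no such test. We say \textbf{random} if $O=\emptyset$ and \textbf{2-random} if
$O=\emptyset'$.

Almost every number is 2-random, no computable number is random, and adding a
rational number preserves randomness relative to any oracle. There is a
\textbf{universal test} $(U_{n})$, relative to $\emptyset$, for which
$\bigcap_{n}U_{n}$ is the set of all non-random numbers \cite{DH}. For this test
$\R\setminus U_{1}$ is a nonempty co-c.e.\ set of random numbers. Hence, by Fact
\ref{fact-pa}, every oracle of PA degree computes a random number.

\subsection{Continua and length}

A \textbf{continuum} is a nonempty compact connected set. The \textbf{length} of
$S\subseteq\R^{m}$ is its one-dimensional Hausdorff measure $\Hh(S)$. It coincides
with $\lambda$ on $\R$, and 1-Lipschitz maps do not increase it. We need three
classical theorems.

\begin{fact}\label{fact-cont}\hfill
\begin{enumerate}
\item If a continuum is, for every $\eta>0$, a finite union of connected sets of
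diameter less than $\eta$, then it is locally connected (Sierpi\'nski; see
\cite[Chapter VIII]{Na}).
\item If continua $G_{n}\subseteq\R^{m}$ converge to $K$ in the Hausdorff metric,
then $\Hh(K)\leq\liminf_{n}\Hh(G_{n})$ (Go\l\k{a}b; see \cite{AO,Fa}).
\item A continuum of finite length is the image of a Lipschitz map defined on
$[0,1]$ (Wa\.zewski; see \cite{AO}). In particular, it is locally connected.
\end{enumerate}
\end{fact}

\section{Lanes}\label{sec-lanes}

A \textbf{schedule} is a computable sequence $(I_{s},k_{s})_{s\geq1}$, where
$k_{s}\geq1$ is an integer and $I_{s}\subseteq[0,1]$ is a closed interval with
rational endpoints, such that $\lambda(I_{s})\leq\frac12$ for all $s$ and
$\lambda(I_{s})\to0$. Throughout Sections \ref{sec-lanes}--\ref{sec-reading} we fix
a schedule and a rational number $\delta$ with $0<\delta\leq\frac14$. We put
\[
m_{s}=2^{k_{s}},\qquad M_{s}=m_{1}\cdots m_{s}.
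\]

Let us first describe the plan. At step $s$, each of the graphs constructed so far
is replaced above $I_{s}$ by $m_{s}$ parallel copies of itself, its lanes. They
merge again just outside $I_{s}$. We would like to recover the number of a lane from
any point on it. This is impossible near a place where two of the earlier graphs
meet, because their bundles of lanes overlap there. We can, however, prevent three
graphs from separating at the same place. For this reason the lanes will leave their
common graph one at a time, and they will do so only above intervals where the
earlier graphs neither cross nor separate.

The data of step $s$ are rational numbers $a_{s}<b_{s}<c_{s}<d_{s}$ and $h_{s}>0$. We
put $H_{s}=m_{s}h_{s}$ and $h_{0}=\delta$. Let $p_{s}:\R\to\R$ be the continuous
function which is $0$ outside $[a_{s},d_{s}]$, is $H_{s}$ on $[b_{s},c_{s}]$, and is
linear on $[a_{s},b_{s}]$ and on $[c_{s},d_{s}]$. For $0\leq j<m_{s}$ let
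\[
g_{s,j}(x)=\min\{jh_{s},\,p_{s}(x)\}.
\]
A \textbf{word} of length $n$ is a sequence $\tau=(\tau_{1},\dots,\tau_{n})$ of
integers with $0\leq\tau_{s}<m_{s}$. For such a word and for $x\in\R$ we define
\[
f_{\tau}(x)=\sum_{s=1}^{n}g_{s,\tau_{s}}(x),\qquad
F_{n}(x)=\{f_{\tau}(x)\mid\tau\text{ is a word of length }n\}.
\]
In particular $F_{0}(x)=\{0\}$.

\begin{prop}\label{data}
There are computable sequences of rational numbers $a_{s},b_{s},c_{s},d_{s},h_{s}$ as
above such that for every $s\geq1$:
\begin{enumerate}
\item $I_{s}\subseteq(b_{s},c_{s})$ and
$\lambda([a_{s},d_{s}]\setminus I_{s})\leq\delta\,2^{-s}M_{s}^{-2}$;
\item if $x\in[a_{s},b_{s}]\cup[c_{s},d_{s}]$, then any two distinct elements of
$F_{s-1}(x)$ differ by more than $2H_{s}$;
\item $H_{s}\leq h_{s-1}/16$ and $H_{s}\leq M_{s}^{-s}$;
\item $p_{s}$ is $\delta2^{-s}$-Lipschitz.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the data of the steps before $s$ have been found. There are finitely
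many differences $f_{\tau}-f_{\tau'}$, where $\tau$ and $\tau'$ have length $s-1$.
Each of them is piecewise linear with finitely many pieces and rational
coefficients. So the set $E$ of all boundary points of their zero sets is a finite
set of rational numbers which we can compute.

Choose rational intervals $[a_{s},b_{s}]$ to the left of $I_{s}$ and $[c_{s},d_{s}]$
to the right of $I_{s}$ which miss $E$ and are so close to $I_{s}$ that (1) holds. On
each of these two intervals, each difference either vanishes identically or has no
zero. Hence we can compute a positive rational lower bound for the absolute values
of all nonzero values which the differences take there. Conditions (2)--(4) now hold
for every sufficiently small $h_{s}$, and we can find such an $h_{s}$ effectively.
\end{proof}

We fix these sequences. By (1),
\begin{equation}\label{supports}
d_{s}-a_{s}<1\ \text{ for all }s,\qquad d_{s}-a_{s}\to0.
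\end{equation}
The function $g_{s,j}$ takes values in $[0,H_{s}]$, vanishes outside
$[a_{s},d_{s}]$, equals $jh_{s}$ on $[b_{s},c_{s}]$ and is
$\delta2^{-s}$-Lipschitz. Moreover $g_{s,0}=0$.

Let $\Omega=\prod_{s\geq1}\{0,\dots,m_{s}-1\}$, with the product topology. For
$\omega\in\Omega$ let $\omega|n$ be the word formed by the first $n$ terms of
$\omega$, and let
\[
f_{\omega}=\sum_{s\geq1}g_{s,\omega_{s}}.
\]
By (3) we have $H_{s+1}\leq H_{s}/16$, and therefore
\begin{equation}\label{tail}
0\leq f_{\omega}-f_{\omega|n}\leq2H_{n+1}\leq h_{n}/8\qquad(n\geq0).
\end{equation}
It follows that $(\omega,x)\mapsto f_{\omega}(x)$ is continuous and that
$0\leq f_{\omega}\leq\delta$. By (4), all the functions $f_{\tau}$ and $f_{\omega}$
are $\delta$-Lipschitz.

The next lemma says that three graphs never come close together.

\begin{lem}\label{three}
Let $n\geq0$ and $x\in\R$. Then a closed interval of length at most $h_{n}/2$ contains
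at most two elements of $F_{n}(x)$.
\end{lem}

\begin{proof}
This is clear for $n=0$. Let $n\geq1$ and assume the claim for $n-1$. Suppose that
$y_{1},y_{2},y_{3}$ are distinct elements of $F_{n}(x)$ whose mutual distances are at
most $h_{n}/2$. Write
\[
y_{i}=w_{i}+g_{n,j_{i}}(x),\qquad w_{i}\in F_{n-1}(x).
\]
Then
\begin{equation}\label{w-close}
|w_{i}-w_{i'}|\leq h_{n}/2+H_{n}\leq2H_{n}\leq h_{n-1}/8
\end{equation}
for all $i,i'$. We claim that there are $i\neq i'$ such that $w_{i}=w_{i'}$ and such
that both $g_{n,j_{i}}(x)$ and $g_{n,j_{i'}}(x)$ are integer multiples of $h_{n}$.

If $x\notin[a_{n},b_{n}]\cup[c_{n},d_{n}]$, then $p_{n}(x)$ is $0$ or $H_{n}$, so every
number $g_{n,j}(x)$ is a multiple of $h_{n}$. By (\ref{w-close}) and the induction
hypothesis, two of the $w_{i}$ coincide.

If $x\in[a_{n},b_{n}]\cup[c_{n},d_{n}]$, then $w_{1}=w_{2}=w_{3}$ by (\ref{w-close}) and
Proposition \ref{data}(2). So the three numbers $g_{n,j_{i}}(x)$ are distinct. At most
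one of them equals $p_{n}(x)$, and the other two are multiples of $h_{n}$.

This proves the claim. But then $y_{i}-y_{i'}$ is a nonzero multiple of $h_{n}$, which
contradicts $|y_{i}-y_{i'}|\leq h_{n}/2$.
\end{proof}

\section{Chains of graphs}\label{sec-chains}

We now allow only some of the lanes at each step. A \textbf{box} is a set
$W=\prod_{s\geq1}W_{s}\subseteq\Omega$ in which all factors $W_{s}$ are nonempty. For a
box $W$ and a closed interval $J\subseteq[0,1]$ let
\[
\Gamma(W,J)=\{(x,f_{\omega}(x))\mid\omega\in W,\ x\in J\},\qquad
\Gamma(W)=\Gamma(W,[0,1]).
\]
These sets are compact, being continuous images of $W\times J$.

Two of the graphs in $\Gamma(W,J)$ need not meet. But if the choices in which they
differ are all made above intervals shorter than $J$, a third graph joins them.

\begin{lem}\label{chain}
Let $W$ be a box and $J=[u,v]\subseteq[0,1]$. Suppose that for every $s$ either $W_{s}$
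has only one element or $d_{s}-a_{s}<v-u$. Then $\Gamma(W,J)$ is connected.
\end{lem}

\begin{proof}
Let $\omega,\omega'\in W$. Define $\omega''\in W$ by
\[
\omega''_{s}=\begin{cases}\omega_{s}&\text{if }u\in[a_{s},d_{s}],\\
\omega'_{s}&\text{otherwise.}\end{cases}
\]
Only the indices $s$ with $u\in[a_{s},d_{s}]$ contribute to the value at $u$, so
$f_{\omega''}(u)=f_{\omega}(u)$.

Now let $v\in[a_{s},d_{s}]$. By assumption, either $W_{s}$ has one element or
$u\notin[a_{s},d_{s}]$. In both cases $\omega''_{s}=\omega'_{s}$. Hence
$f_{\omega''}(v)=f_{\omega'}(v)$.

So the graphs of $f_{\omega}$, $f_{\omega''}$ and $f_{\omega'}$ over $J$ are three arcs
in $\Gamma(W,J)$, and the middle one meets the other two. Thus any two points of
$\Gamma(W,J)$ lie in a connected subset.
\end{proof}

\begin{prop}\label{peano}
Let $W$ be a box. Then $\Gamma(W)$ is a locally connected continuum of Hausdorff
dimension one.
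\end{prop}

\begin{proof}
By (\ref{supports}) and Lemma \ref{chain}, $\Gamma(W)$ is connected.

Let $n,N\geq1$. Divide $[0,1]$ into $N$ closed intervals $J$ of length $1/N$. Divide $W$
into at most $M_{n}$ boxes $W'$ by fixing the first $n$ coordinates. The sets
$\Gamma(W',J)$ cover $\Gamma(W)$. By (\ref{tail}), and since each $f_{\tau}$ is
1-Lipschitz,
\begin{equation}\label{pieces}
\diam\Gamma(W',J)\leq2/N+2H_{n+1}.
\end{equation}

Let $\eta>0$. Choose $N$ with $2/N<\eta/2$. Then choose $n$ so large that
$2H_{n+1}<\eta/2$ and $d_{s}-a_{s}<1/N$ for all $s>n$. The sets $\Gamma(W',J)$ have
diameter less than $\eta$, and they are connected by Lemma \ref{chain}. By Fact
\ref{fact-cont}(1), $\Gamma(W)$ is locally connected.

For the dimension, let $\alpha>0$. Given $n$, put $t=H_{n+1}$ and $N=\lceil1/t\rceil$.
Then $N\leq2/t$, and the diameters in (\ref{pieces}) are at most $4t$. By Proposition
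\ref{data}(3) we have $t\leq M_{n}^{-(n+1)}$. Hence
\[
\sum_{W',J}\bigl(\diam\Gamma(W',J)\bigr)^{1+\alpha}
\leq M_{n}\cdot\frac{2}{t}\cdot(4t)^{1+\alpha}
\leq2\cdot4^{1+\alpha}M_{n}^{\,1-(n+1)\alpha}.
\]
The right side tends to $0$ because $M_{n}\geq2^{n}$. So the dimension is at most one. It
is at least one because $\Gamma(W)$ projects onto $[0,1]$.
\end{proof}

\section{Reading the lanes}\label{sec-reading}

We will use three kinds of boxes. Put
\[
S=\Gamma\Bigl(\prod_{s\geq1}V_{k_{s}}\Bigr),\qquad K=\Gamma(\Omega),\qquad
G_{n}=\Gamma\bigl(\{\omega\in\Omega\mid\omega_{s}=0\text{ for all }s>n\}\bigr).
\]
All these sets are continua by Proposition \ref{peano}, and $S$ and $G_{n}$ are contained
in $K$. Since $g_{s,0}=0$, we have
\[
G_{n}=\{(x,y)\mid x\in[0,1],\ y\in F_{n}(x)\}.
\]

\begin{prop}\label{effective}
The continua $G_{n}$ converge to $K$ in the Hausdorff metric, $K$ is computable, and $S$
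is co-c.e.
\end{prop}

\begin{proof}
By (\ref{tail}), every point of $K$ is within $2H_{n+1}$ of $G_{n}$. The set $G_{n}$ is a
finite union of segments with rational endpoints which can be computed from $n$. This
gives the convergence and shows that $z\mapsto d(z,K)$ is computable.

For $n\geq1$ let $S_{n}$ be the union of the graphs over $[0,1]$ of those $f_{\tau}$ for
which $\tau$ has length $n$ and $\tau_{s}\in V_{k_{s}}^{n}$ for all $s\leq n$. This too is a
finite union of rational segments which can be computed from $n$. We claim that
\begin{equation}\label{S-cap}
S=\{z\in\R^{2}\mid d(z,S_{n})\leq2H_{n+1}\text{ for all }n\geq1\}.
\end{equation}
The inclusion from left to right follows from (\ref{tail}) and
$V_{k}\subseteq V_{k}^{n}$.

Suppose that $z$ belongs to the right side. For each $n$ choose $x_{n}\in[0,1]$ and
$\omega^{n}\in\Omega$, with $\omega^{n}_{s}\in V_{k_{s}}^{n}$ for $s\leq n$ and
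$\omega^{n}_{s}=0$ for $s>n$, such that $(x_{n},f_{\omega^{n}}(x_{n}))$ is within
$2H_{n+1}$ of $z$. Along a subsequence, $(\omega^{n},x_{n})$ converges to some
$(\omega,x)$. For fixed $s$ we have $V_{k_{s}}^{n}=V_{k_{s}}$ when $n$ is large, so
$\omega_{s}\in V_{k_{s}}$. By continuity, $z=(x,f_{\omega}(x))\in S$.

By (\ref{S-cap}), the complement of $S$ is the union of the rational balls $B(q,r)$ such
that $d(q,S_{n})>2H_{n+1}+r$ for some $n$. These balls can be effectively listed.
\end{proof}

We say that the schedule \textbf{captures} a number $x$ if for every $k\geq1$ there is
$s$ such that $k_{s}=k$ and $x\in I_{s}$.

\begin{thm}\label{reading}
Let $(x,y)\in S$, and suppose that the schedule captures $x$. Then every oracle which
computes $(x,y)$ has PA degree.
\end{thm}

\begin{proof}
Let $Z$ compute $(x,y)$. Fix $\omega$ such that $y=f_{\omega}(x)$ and
$\omega_{s}\in V_{k_{s}}$ for all $s$. We construct sets $L_{k}$ as in Lemma \ref{two}. The
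procedure uses $Z$, but not $\omega$.

Given $k$, search for $s$ such that $k_{s}=k$ and $b_{s}<x<c_{s}$. Such an $s$ exists by
Proposition \ref{data}(1), and the strict inequalities can be confirmed using $Z$. Next
compute rational numbers $x'$ and $y'$ within $h_{s}/16$ of $x$ and $y$. Let
\[
L_{k}=\bigl\{j\in\{0,\dots,m_{s}-1\}\ \big|\ |y'-w-jh_{s}|\leq h_{s}/4
\text{ for some }w\in F_{s-1}(x')\bigr\}.
\]
All the numbers in this definition are rational, so $L_{k}$ can be listed.

First we check that $L_{k}$ meets $V_{k}$. Since $x\in[b_{s},c_{s}]$, we have
$g_{s,\omega_{s}}(x)=\omega_{s}h_{s}$. So (\ref{tail}) gives
\[
|y-f_{\omega|(s-1)}(x)-\omega_{s}h_{s}|\leq h_{s}/8.
\]
Put $w=f_{\omega|(s-1)}(x')$. Since $f_{\omega|(s-1)}$ is 1-Lipschitz,
\[
|y'-w-\omega_{s}h_{s}|\leq h_{s}/16+h_{s}/16+h_{s}/8=h_{s}/4.
\]
Hence $\omega_{s}\in L_{k}\cap V_{k}$.

Now we check that $L_{k}$ has at most two elements. A given $w$ satisfies the inequality
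in the definition of $L_{k}$ for at most one $j$. Every $w$ which satisfies it for some $j$
lies in
\[
[\,y'-(m_{s}-1)h_{s}-h_{s}/4,\ y'+h_{s}/4\,].
\]
The length of this interval is less than $H_{s}$, and so less than $h_{s-1}/2$. By Lemma
\ref{three}, it contains at most two elements of $F_{s-1}(x')$.

By Lemma \ref{two}, $Z$ has PA degree.
\end{proof}

\section{Random sections}\label{sec-random}

In this section we find points in continua of finite length. Connectedness is used in two
ways. A continuum meets every hyperplane which separates two of its points, so its sections
are nonempty. It also has to cross a small annulus around each of its points, so a section
with many points uses up a large amount of length. Therefore large sections are rare, and
a random number avoids them.

Let $\pi:\R^{m}\to\R$ be the projection onto the first coordinate.

\begin{prop}\label{fibers}
Let $K\subseteq\R^{m}$ be a continuum of finite length which is c.e.\ relative to an oracle
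$O$. If $x$ is random relative to $O$, then $K\cap\pi^{-1}(x)$ is finite.
\end{prop}

\begin{proof}
Define a finite Borel measure $\nu$ on $\R$ by $\nu(E)=\Hh(K\cap\pi^{-1}(E))$. Let
$k\geq2$. Call an interval $J=(q-3r,q+3r)$, where $q$ and $r>0$ are rational,
\textbf{$k$-heavy} if there are rational points $z_{1},\dots,z_{k}$ such that
\begin{equation}\label{heavy}
|\pi(z_{i})-q|<r,\qquad K\cap B(z_{i},r)\neq\emptyset,\qquad|z_{i}-z_{i'}|>4r
\end{equation}
for all $i$ and all $i'\neq i$. The oracle $O$ can list the $k$-heavy intervals, uniformly in
$k$. Let $T_{k}$ be their union.

Suppose that (\ref{heavy}) holds and fix $i$. The set $K$ has a point at distance less than
$r$ from $z_{i}$. Since $k\geq2$, it also has a point at distance more than $3r$ from
$z_{i}$. As $K$ is connected, the 1-Lipschitz function $z\mapsto|z-z_{i}|$ takes every value
in $[r,2r)$ on $K\cap B(z_{i},2r)$. Hence $\Hh(K\cap B(z_{i},2r))\geq r$. The balls
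$B(z_{i},2r)$ are pairwise disjoint and lie in $\pi^{-1}(J)$. Therefore
\[
\nu(J)\geq kr=k\lambda(J)/6.
\]

A compact subset of $T_{k}$ is covered by finitely many $k$-heavy intervals. In a minimal
such cover no point lies in three of the intervals, so the sum of their lengths is at most
$(6/k)\cdot2\nu(\R)$. It follows that
\[
\lambda(T_{k})\leq12\,\Hh(K)/k.
\]
Fix an integer $N\geq\max\{2,12\,\Hh(K)\}$. Then $(T_{N2^{n}})_{n\in\N}$ is a test relative
to $O$.

Suppose that $K\cap\pi^{-1}(x)$ is infinite, and let $k\geq2$. Take $k$ distinct points of
this set and a rational $r>0$ such that their mutual distances exceed $5r$. Choose rational
points $z_{i}$ at distance less than $r/2$ from them, and a rational $q$ with $|q-x|<r/2$.
Then (\ref{heavy}) holds, and so $x\in T_{k}$. Hence $x$ lies in every member of the test
and is not random relative to $O$.
\end{proof}

\begin{thm}\label{random-point}
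Let $S\subseteq\R^{m}$ be a co-c.e.\ continuum of finite length, and let $Z$ be an oracle.
\begin{enumerate}
\item If $Z$ computes a 2-random number, then $Z$ computes a point of $S$.
\item If $Z$ computes a random number and $S$ is contained in a c.e.\ continuum $K$ of finite
length, then $Z$ computes a point of $S$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (2) put $O=\emptyset$. In case (1) put $K=S$ and $O=\emptyset'$. By Proposition
\ref{basic}(1), in both cases $K$ is c.e.\ relative to $O$, and $Z$ computes a number which
is random relative to $O$.

If $S$ has only one point, Proposition \ref{basic}(2) applies. Otherwise, after permuting the
coordinates, we may assume that $\pi(S)$ has more than one point. Since $S$ is connected,
$\pi(S)$ is then a nondegenerate interval. By adding a rational number we get
$x\in\pi(S)$ which is computed by $Z$ and is random relative to $O$.

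The set $S\cap\pi^{-1}(x)$ is nonempty, and it is finite by Proposition \ref{fibers}. It is
co-c.e.\ relative to $Z$, because $S$ is co-c.e.\ and $Z$ computes $x$. By Proposition
\ref{basic}(2), $Z$ computes each of its points.
\end{proof}

\section{Continua without computable points}\label{sec-main}

It remains to choose the schedule. If it captures every number, all points of $S$ become as
hard to find as possible.

\begin{thm}\label{main-pa}
There is a locally connected co-c.e.\ continuum $S\subseteq\R^{2}$ of Hausdorff dimension one
such that an oracle computes a point of $S$ if and only if it has PA degree.
\end{thm}

\begin{proof}
Let $\delta=\frac14$. For $k=1,2,\dots$ in turn, list the $2^{k}$ pairs
$([i2^{-k},(i+1)2^{-k}],k)$, $0\leq i<2^{k}$. This is a schedule which captures every
$x\in[0,1]$. The set $S$ from Section \ref{sec-reading} is a locally connected continuum of
dimension one by Proposition \ref{peano}, and it is co-c.e.\ by Proposition \ref{effective}.
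The last assertion follows from Theorem \ref{reading} and Fact \ref{fact-pa}(1).
\end{proof}

This answers Kihara's question. The continuum in Theorem \ref{main-pa} necessarily has
infinite length. Indeed, almost every oracle computes a 2-random number and does not have PA
degree, so finite length would contradict Theorem \ref{random-point}(1). To make the length
finite we capture only the non-random numbers. The other numbers need no lanes, since they
are noncomputable already.

\begin{thm}\label{main}
Let $\varepsilon>0$. Then there are continua
$S\subseteq K\subseteq[0,1]\times[0,\varepsilon]$ such that:
\begin{enumerate}
\item $S$ is co-c.e.\ and $K$ is computable;
\item $S$ is a union of graphs of $\varepsilon$-Lipschitz functions defined on $[0,1]$;
\item $\Hh(S)\leq\Hh(K)<1+\varepsilon$;
\item an oracle computes a point of $S$ if and only if it computes a random number.
\end{enumerate}
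In particular, $S$ is locally connected and contains no computable point.
\end{thm}

\begin{proof}
We may assume that $\varepsilon$ is rational and $\varepsilon\leq1$. Put
$\delta=\varepsilon/4$. By passing to a computable subsequence of the universal test we get
open sets $U_{k}$, $k\geq1$, given uniformly as unions of effective lists of rational
intervals, such that each $U_{k}$ contains all non-random numbers and
\[
\lambda(U_{k})\leq\delta\,2^{-k(k+2)}.
\]

Fix $k$. At stage $t=1,2,\dots$ select all intervals
$[i2^{-t},(i+1)2^{-t}]\subseteq[0,1]$ which are covered by the first $t$ intervals listed for
$U_{k}$ and are not contained in an interval selected earlier. The selected intervals have
pairwise disjoint interiors, and their union is $U_{k}\cap[0,1]$. This set is nonempty, since
$0$ is not random.

Let $(I_{s},k_{s})_{s\geq1}$ be a computable enumeration, without repetitions, of all pairs
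$(I,k)$ such that $I$ is selected for $k$. We have
$\sum_{s}\lambda(I_{s})\leq\sum_{k}\lambda(U_{k})<\infty$, so this is a schedule. It captures
every non-random $x\in[0,1]$. Let $S$, $K$ and $G_{n}$ be the continua from Section
\ref{sec-reading}. They lie in $[0,1]\times[0,\delta]$. Property (1) is Proposition
\ref{effective}, and (2) holds because each $f_{\omega}$ is $\delta$-Lipschitz.

Let us prove (3). Fix $n$ and put $R_{s}=[a_{s},d_{s}]\setminus I_{s}$. For $x\in[0,1]$ define
\[
P(x)=\prod_{s\leq n,\ x\in I_{s}}m_{s},\qquad Q(x)=\prod_{s\leq n,\ x\in R_{s}}m_{s},
\]
where an empty product is $1$. The value $f_{\tau}(x)$ depends only on those $\tau_{s}$ for
which $x\in[a_{s},d_{s}]$. Since $P,Q\geq1$, the number of elements of $F_{n}(x)$ satisfies
\begin{equation}\label{count}
\#F_{n}(x)\leq P(x)Q(x)\leq P(x)^{2}+Q(x)^{2}-1.
\end{equation}

Suppose that $x$ is irrational. Then for each $k$ there is at most one $s$ with $k_{s}=k$ and
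$x\in I_{s}$. If the product $P(x)$ is nonempty and $k$ is the largest of the numbers $k_{s}$
occurring in it, then $x\in U_{k}$ and $P(x)\leq2^{1+2+\dots+k}$. Writing $\chi_{E}$ for the
characteristic function of a set $E$, we get
\[
P(x)^{2}\leq1+\sum_{k\geq1}2^{k(k+1)}\chi_{U_{k}}(x).
\]
Similarly, if $s$ is the largest index occurring in $Q(x)$, then $x\in R_{s}$ and
$Q(x)\leq M_{s}$. Hence
\[
Q(x)^{2}\leq1+\sum_{s\geq1}M_{s}^{2}\,\chi_{R_{s}}(x).
\]
We insert these bounds into (\ref{count}) and integrate. By the choice of $U_{k}$ and by
Proposition \ref{data}(1),
\[
\int_{0}^{1}\#F_{n}(x)\,dx\leq1+\sum_{k\geq1}\delta2^{-k}+\sum_{s\geq1}\delta2^{-s}=1+2\delta.
\]

The set $G_{n}$ is a finite union of non-overlapping segments with slopes in
$[-\delta,\delta]$. Therefore
\[
\Hh(G_{n})\leq\sqrt{1+\delta^{2}}\int_{0}^{1}\#F_{n}(x)\,dx\leq(1+\delta)(1+2\delta).
\]
The sets $G_{n}$ are continua which converge to $K$. By Fact \ref{fact-cont}(2),
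\[
\Hh(K)\leq(1+\delta)(1+2\delta)\leq1+\tfrac78\varepsilon.
\]

Finally we prove (4). An oracle which computes a random number computes a point of $S$, by
(1), (3) and Theorem \ref{random-point}(2). Conversely, let $Z$ compute a point $(x,y)\in S$.
If $x$ is random, there is nothing to prove. Otherwise the schedule captures $x$. Then $Z$ has
PA degree by Theorem \ref{reading}, and so it computes a random number.

Since no random number is computable, $S$ has no computable point. It is locally connected by
Proposition \ref{peano}.
\end{proof}

In terms of equations, Theorem \ref{main} and Fact \ref{fact-cont}(3) give the following.

\begin{cor}
There are a computable function $f:\R^{2}\to\R$ and a Lipschitz path
$\gamma:[0,1]\to\R^{2}$ such that $f^{-1}(\{0\})=\gamma([0,1])$ and no zero of $f$ is
computable. \qed
\end{cor}

Combining Theorem \ref{main-pa} with Fact \ref{fact-pa}(1), and Theorem \ref{main} with Theorem
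\ref{random-point}(2), we obtain the two characterizations announced in the introduction. The
plane examples apply in every dimension $m\geq2$, since $\R^{2}\times\{0\}\subseteq\R^{m}$.

\begin{cor}
Let $m\geq2$ and let $Z$ be an oracle.
\begin{enumerate}
\item $Z$ computes a point of every locally connected co-c.e.\ continuum in $\R^{m}$ if and only
if $Z$ has PA degree.
\item $Z$ computes a point of every co-c.e.\ continuum in $\R^{m}$ which is contained in a
computable continuum of finite length if and only if $Z$ computes a Martin-L\"of random
number. \qed
\end{enumerate}
\end{cor}

\end{document}
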